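\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cP}{\mathcal{P}}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Br}{Br}

\title{Upper motives beyond homogeneous varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Karpenko decomposed the mod $p$ Chow motive of a projective homogeneous variety into shifts of upper motives, provided that the group becomes inner over a $p$-primary extension. We determine all smooth projective varieties for which the conclusion of his theorem holds, for any semisimple group and over any field. The main condition is that the motive be Tate modulo anisotropic cycles over every $p$-special field. This condition implies the nilpotence principle. In characteristic different from $p$, it is equivalent to the existence of a decomposition into shifts of upper motives over every field extension. As an application, in characteristic $0$ and for odd $p$, we extend the theorem to all smooth projective spherical varieties under a class of adjoint groups. This class contains every absolutely simple adjoint group, except the trialitarian ones when $p=3$.
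\end{abstract}

\keywords{Chow motives, upper motives, isotropic motives, spherical varieties}
\subjclass[2020]{14C15, 14C25, 14M27, 20G15}
\maketitle

\section{Introduction}

Let $F$ be a field and let $\F$ be a finite field of characteristic $p$. Chow groups $\Ch$ and Chow motives have coefficients in $\F$; our reference for them is \cite{EKM}. A bar denotes extension of scalars to an algebraic closure, and $\Gamma_F$ is the absolute Galois group.

An \emph{upper motive} of a connected smooth projective variety $Y$ is an indecomposable summand $U$ of $M(Y)$ with $\Ch^0(\bar U)\neq0$. It is equivalent to ask that $\F$ be a summand of $\bar U$. These motives are called A-upper in \cite{DKQ}. Let $G$ be a semisimple $F$-group and $E/F$ a finite Galois extension such that $G_E$ is of inner type. The \emph{upper motives of $(G,E)$} are those of the projective $G_L$-homogeneous varieties, $F\subset L\subset E$, viewed as varieties over $F$. If $[E:F]$ is a power of $p$, they satisfy $\Ch^0(U)=\Ch^0(\bar U)^{\Gal(E/F)}\ne0$. For minimal $E$ they are then the upper motives of $G$ in the sense of \cite{outer}.

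Karpenko proved that the motive of a projective $G$-homogeneous variety is a sum of shifts of such motives, first for $E=F$ in \cite{inner} and then for $p$-primary $E/F$ in \cite[Theorem 1.1]{outer}. De Clercq, Karpenko and Qu\'eguiner-Mathieu \cite[Theorem 6.3]{DKQ} treated extensions of degree prime to $p$; see also \cite{consistent}. In the introduction of \cite{DQ}, De Clercq and Qu\'eguiner-Mathieu ask which varieties have motives built out of upper motives. Karpenko's induction relies on the group becoming more isotropic over the function field of the variety. It therefore does not apply to a variety without a group action, or to a variety with a rational point on which an anisotropic group acts.

We give a necessary and sufficient condition. A field is \emph{$p$-special} if all its finite extensions have $p$-power degree. A variety is \emph{anisotropic} if all its closed points have degree divisible by $p$. Following Vishik \cite{Vishik}, we call a cycle class, or a morphism of motives, \emph{anisotropic} if it is a push-forward from an anisotropic complete variety (see \S\ref{s:nil}).

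\begin{definition}
A motive is \emph{Tate modulo anisotropic cycles} if its identity is the sum of an anisotropic morphism and a morphism factoring through a finite sum of Tate motives $\F(i)$. An $F$-motive $M$ is \emph{locally Tate} if $M_K$ has this property for every $p$-special field $K\supset F$.
\end{definition}

In the next two theorems, $X$ is any equidimensional smooth projective $F$-variety and $M$ is any summand of $M(X)$. A \emph{weakly upper} summand is the analogue of a shifted upper motive of $Y$ in which $Y$ may be singular (Definition \ref{d:weak}).

\begin{theorem}\label{t:general}
The following two conditions are equivalent:
\begin{enumerate}
\item $M$ is locally Tate;
\item for every field extension $F'/F$, the motive $M_{F'}$ is a finite sum of weakly upper summands.
\end{enumerate}
They follow from the next condition, and are equivalent to it if $\operatorname{char}F\ne p$:
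\begin{enumerate}
\item[(3)] for every field extension $F'/F$, the motive $M_{F'}$ is a finite sum of shifts of upper motives of smooth projective $F'$-varieties.
\end{enumerate}
\end{theorem}

Condition (1) says nothing about the structure of the anisotropic summands, and these are the summands that (2) and (3) describe. The nilpotence principle and the Krull--Schmidt property are not assumed either. They follow from (1), by Theorem \ref{t:nil}.

To recognize the upper motives of a given group, write $t(M)$ for the largest number of Tate motives whose sum is a summand of $M$. This is the rank of the Tate trace of \cite{DQ}. Call a pair $K\subset K'$ of $p$-special extensions of $F$ \emph{$(G,E)$-neutral} if $[EK:K]=[EK':K']$ and $G$ has the same split rank over $K$ and over $K'$.

\begin{theorem}\label{t:group}
Let $G$ be any semisimple group over any field $F$, and let $E/F$ be a finite Galois extension with $G_E$ of inner type. Then $M$ is a finite sum of shifts of upper motives of $(G,E)$ if and only if
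\begin{enumerate}
\item[(a)] $M$ is locally Tate,
\item[(b)] $\Gamma_E$ acts trivially on $\Ch(\bar M)$, and
\item[(c)] $t(M_K)=t(M_{K'})$ for every $(G,E)$-neutral pair $K\subset K'$.
\end{enumerate}
In that case every indecomposable summand of $M$ is a shift of an upper motive of a projective $G_L$-homogeneous variety $Y$, with $[E:L]$ a power of $p$. If $X$ is geometrically connected, one can arrange that the Tits index of $G$ over $F(Y)$ contains its Tits index over $F(X)$.
\end{theorem}

Projective homogeneous varieties satisfy (a)--(c) for a simple reason (Proposition \ref{p:finite}), so Theorem \ref{t:group} contains \cite[Theorem 1.1]{outer}. Our main application concerns a much larger class. A geometrically integral normal $G$-variety is \emph{spherical} if a Borel subgroup has a dense orbit in it over $\bar F$. Flag varieties, complete symmetric varieties and equivariant compactifications of groups are examples.

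\begin{theorem}\label{t:spherical}
Assume that $\operatorname{char}F=0$ and that $p$ is odd. Let $G$ be an adjoint semisimple group which becomes of inner type over a Galois extension $E_0/F$ of degree prime to $p$. If $p\le5$, assume that $\bar G$ has at most one simple factor of type $\mathsf F_4$, $\mathsf E_6$, $\mathsf E_7$ or $\mathsf E_8$. Set
$$G^+=G\times\prod_\chi R_{E_0/F}\PGL_1(A_\chi),$$
where the $A_\chi$ represent the finitely many Brauer classes of Tits algebras of the simply connected cover of $G_{E_0}$.

Then the motive of every smooth projective spherical $G$-variety $X$ is a sum of shifts of upper motives of $(G^+,E)$. Here $E\supset E_0$ is any finite Galois extension of $F$ such that $\Gamma_E$ acts trivially on $\Ch(\bar X)$.
\end{theorem}

An earlier result on twisted spherical varieties is the decomposition, by Karpenko and Merkurjev \cite{KM}, of compactified torsors under $\operatorname{SL}_1(D)$ with $D$ of prime degree.

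\begin{remark}
In Theorem \ref{t:spherical}, the hypothesis on $[E_0:F]$ cannot be dropped, and $G^+$ cannot be replaced by $G$ (Examples \ref{e:torus} and \ref{e:SB}). That theorem does not cover $p=2$, non-adjoint groups, or several exceptional factors at $p=3,5$. In Theorem \ref{t:general}, we do not know whether (1) implies (3) in characteristic $p$, where we lack alterations of degree prime to $p$. The upper motives in (3) are geometrically split and satisfy the nilpotence principle. We do not claim the same for the varieties carrying them, as the definition of initial motives in \cite{DQ} would require.
\end{remark}

The implication (3)$\Rightarrow$(1) is easy; for initial motives it is \cite[Lemma 3.1]{DT}. The converse is modelled on Green's theory of vertices and sources \cite{Green}, with upper motives in the role of trivial source modules. The vertex is replaced by a field, obtained by the model-theoretic construction of existentially closed structures. The closest earlier statement is due to De Clercq and Tanania \cite[Proposition 3.8]{DT}. Following Bachmann \cite{Bachmann}, they detect split epimorphisms by isotropic realizations, for motives already known to be sums of shifted upper motives.

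We prove the nilpotence principle in \S\ref{s:nil} and construct vertex fields in \S\ref{s:vertex}. The geometric preparations are in \S\ref{s:fixed} and \S\ref{s:sph}, and the three theorems are proved in \S\ref{s:proofs}. A variety is a separated scheme of finite type over a field. Projective homogeneous varieties are varieties of parabolic subgroups. All sums and summands of motives are direct.

\section{Nilpotence principle for locally Tate motives}\label{s:nil}

A field $K$ is $p$-special if and only if it has no nontrivial finite extension of degree prime to $p$. We use three properties of such a field.
\begin{itemize}
\item A $K$-variety is anisotropic exactly when it has no rational point.
\item If $k\subset K$ and $k'/k$ is finite of degree prime to $p$, then $k'$ embeds in $K$ over $k$. Indeed, $k'\otimes_kK$ has a residue field of degree prime to $p$.
\item $K$ is \emph{large}: if a smooth connected $K$-variety has a rational point, then its rational points are dense. This is due to Colliot-Th\'el\`ene and Jarden \cite{Jarden}.
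\end{itemize}

Let $V$ be a smooth projective variety over any field. A class in $\Ch(V)$ is \emph{anisotropic} if it is the push-forward of a class in $\Ch(Z\times V)$, for some complete anisotropic and possibly singular $Z$. These classes form a graded subspace which is preserved by correspondences. So the anisotropic morphisms of motives form a two-sided ideal, and we write $\equiv$ for congruence modulo this ideal. The identity of the motive of an anisotropic variety is anisotropic. An anisotropic morphism between Tate motives is zero.

A class $a\in\Ch_i(M)=\Hom(\F(i),M)$ is \emph{numerically trivial} if $b\circ a=0$ for all $b\colon M\to\F(i)$. The number $t(M)$ is the dimension of $\Ch(M)$ modulo such classes. It is additive in $M$ and does not decrease under field extensions.

\begin{lemma}\label{l:basis}
Let $M$ be Tate modulo anisotropic cycles. Then so is every summand of $M$, and $t=t(M)$ is finite. If $a_j\in\Ch_{i_j}(M)$, $1\le j\le t$, form a basis modulo numerically trivial classes, then $\mathrm{id}_M\equiv\sum a_j\circ b_j$ for some $b_j\colon M\to\F(i_j)$ with $b_j\circ a_l=\delta_{jl}$.
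\end{lemma}

\begin{proof}
The first assertion is clear. Write $\mathrm{id}_M\equiv\sum a'_l\circ b'_l$, where each term factors through a Tate motive. The $a'_l$ span $\Ch(M)$ modulo numerically trivial classes, so $t$ is finite. Choose $b_j$ dual to the $a_j$ and put $e=\sum a_j\circ b_j$. Any numerically trivial $a$ satisfies $a\equiv\sum a'_l\circ b'_l\circ a=0$. This applies to the classes $(1-e)\circ a'_l$. Hence $1-e\equiv\sum(1-e)\circ a'_l\circ b'_l\equiv0$.
\end{proof}

In particular, conditions (a)--(c) of Theorem \ref{t:group} are stable under finite sums, shifts and passage to summands.

\begin{lemma}\label{l:closed}
Let $\cP$ be a class of field extensions of $F$ which contains $F$. Assume that it is stable under $F$-isomorphisms, unions of chains, and finite extensions of degree prime to $p$. Then some $K\in\cP$ has the following properties.
\begin{enumerate}
\item If $K\subset K'\in\cP$, and $k\subset k'$ are finitely generated over $F$ with $k\subset K$ and $k'\subset K'$, then $k'$ embeds in $K$ over $k$.
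\item If a $K$-variety $Z$ has no rational point, then $K(z)\notin\cP$ for every point $z\in Z$.
\item $K$ is $p$-special.
\end{enumerate}
\end{lemma}

\begin{proof}
Start with $K_0=F$. Given $K_n\in\cP$, well-order the set of pairs $(k,k')$, where $k\subset K_n$ is finitely generated over $F$ and $k'/k$ is a finitely generated extension, taken up to isomorphism. Run through these pairs. If $k'$ embeds over $k$ in some extension of the current field belonging to $\cP$, pass to that extension. At limit steps take the union. The result is a field $K_{n+1}\in\cP$. Put $K=\bigcup K_n$.

In (1) we have $k\subset K_n$ for some $n$. The field $K'$ was available when $(k,k')$ was treated, so $k'$ embeds in $K_{n+1}$ over $k$.

For (2), descend $Z$ to a variety $Z_0$ over a subfield $k$ finitely generated over $F$. Let $z_0\in Z_0$ be the image of $z$. If $K(z)\in\cP$, then (1) embeds $k(z_0)$ in $K$ over $k$, and this gives a rational point of $Z$.

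Finally, (3) follows by applying (2) to spectra of finite extensions of degree prime to $p$.
\end{proof}

We shall use localization in the following form. Let $z$ be a generic point of a variety $Z$, and let $W$ be another variety over the same field $K$. The restriction $\Ch(Z\times W)\to\Ch(W_{K(z)})$ is surjective. Each element of its kernel comes from $\Ch(Z'\times W)$ for a closed subset $Z'\subset Z$ not containing $z$.

\begin{proposition}\label{p:smash}
Let $V$ be a smooth projective $F$-variety. If $c\in\Ch(V)$ becomes anisotropic over every $p$-special extension of $F$, then some external power $c^{\times n}\in\Ch(V^n)$ is zero.
\end{proposition}

\begin{proof}
Suppose not. Let $\cP$ be the class of extensions over which no external power of $c$ vanishes. It satisfies the hypotheses of Lemma \ref{l:closed}, by continuity of Chow groups and by transfer. Take $K$ as in that lemma. Then $c_K$ is the push-forward of some $\gamma\in\Ch(Z\times V_K)$ with $Z$ complete and anisotropic. For each $z\in Z$, some external power of $c$ vanishes over $K(z)$.

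We claim that for every closed $Z'\subset Z$, every $K$-variety $W$ and every $\delta\in\Ch(Z'\times W)$, one has $\delta\times c_K^{\times n}=0$ for large $n$. Use noetherian induction on $Z'$. Choose a generic point $z$ of $Z'$ and $m$ with $c_{K(z)}^{\times m}=0$. Then $\delta\times c_K^{\times m}$ comes from $\Ch(Z''\times W\times V_K^m)$ for a proper closed subset $Z''\subset Z'$, and the induction hypothesis applies to it.

Applying the claim to $\gamma$ and pushing forward, we get $c_K^{\times(n+1)}=0$. This contradicts $K\in\cP$.
\end{proof}

\begin{theorem}\label{t:nil}
Let $M$ be a locally Tate summand of $M(X)$. Then $\bar M$ is a finite sum of Tate motives. For every extension $F'/F$, the kernel of $\End M\to\End M_{F'}$ consists of nilpotents. Moreover, $M$ is a finite sum of motives with local endomorphism rings, and these are unique up to order and isomorphism.
\end{theorem}

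\begin{proof}
The field $\bar F$ is $p$-special and has no nonempty anisotropic varieties. This gives the first assertion.

Let $f\in\End M$ vanish over $F'$. Over a $p$-special field $K$, write $\mathrm{id}\equiv\sum a_j\circ b_j$. The morphisms $b_j\circ f_K\circ a_l$ between Tate motives vanish over a composite of $K$ and $F'$, so they are zero. Hence $f_K\equiv0$. By Proposition \ref{p:smash}, $f^{\times n}=0$ for some $n$. As in \cite{Voevodsky}, the composite $f^n$ is obtained from $f^{\times n}$ by a pull-back and a push-forward, so $f^n=0$.

Thus a nonzero summand of $M$ stays nonzero over $\bar F$, and $M$ is a finite sum of indecomposable motives. Let $f$ be an endomorphism of one of them. Since $\End\bar M$ is finite, some power $e$ of $f$ has $e^2-e$ nilpotent. Then $e^{p^r}$ is idempotent for large $r$. So $f$ is nilpotent or invertible, and the endomorphism ring is local. Uniqueness is the Krull--Schmidt theorem.
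\end{proof}

\section{Vertex fields}\label{s:vertex}

Let $M=(X,\pi)$ be a summand of $M(X)$, and let $Y$ be a connected projective $F$-variety. A \emph{family of $i$-cycles on $X$ with base $Y$} is one of the following:
\begin{itemize}
\item a class $\alpha\in\Ch_{\dim Y+i}(Y\times X)$, provided that $Y$ is smooth;
\item an $\F$-linear combination $\alpha$ of closed subschemes $W\subset Y\times X$ which are flat over $Y$ of relative dimension $i$.
\end{itemize}
For every variety $Z$ over any extension of $F$, a family induces maps
$$\alpha_*\colon\Ch_r(Z\times Y)\to\Ch_{r+i}(Z\times X).$$
In the first case this is the action of a correspondence. In the second case it is the flat pull-back to $Z\times W$ followed by push-forward. In the variable $Z$, these maps commute with proper push-forwards, flat pull-backs, Gysin maps and external products \cite[Chapters 1 and 6]{Fulton}. In particular,
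\begin{equation}\label{eq:right}
\alpha_*(\beta)\circ\gamma=\alpha_*(\beta\circ\gamma)
\qquad\text{for }\beta\in\Ch(X\times Y),\ \gamma\in\Ch(X\times X).
\end{equation}

Let $A$ be a finite set of families defined over $F$, with bases $Y_\alpha$. For an extension $K/F$, put
$$I_A(K)=\Big\{\sum_{\alpha\in A}\pi\circ\alpha_*(\beta_\alpha)\ :\ \beta_\alpha\in\Ch\big((X\times Y_\alpha)_K\big)\Big\}.$$
We say that $A$ \emph{covers $M$ over $K$} if $\pi_K\in I_A(K)$. By \eqref{eq:right}, we then have $I_A(K)=\pi\circ\Ch((X\times X)_K)$.

\begin{definition}\label{d:weak}
An indecomposable summand $M$ of $M(X)$ is \emph{weakly upper, with base $Y$}, if for some $i$ it is covered over $F$ by a single family of $i$-cycles with base $Y$, and $\F(i)$ is a summand of $\bar M$.
\end{definition}

For smooth $Y$, a family covers $M$ if and only if the induced morphism $M(Y)(i)\to M$ has a section. In this case the definition says exactly that $M$ is a shift of an upper motive of $Y$.

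\begin{proposition}\label{p:vertex}
Assume that the ring $\End M$ is local. Then there is a $p$-special field $K\supset F$, which we call a \emph{vertex field} of $M$, with the following properties.
\begin{enumerate}
\item Let $L\subset K$ be finite over $F$, and let $Y$ be a smooth geometrically connected $L$-variety with $Y(K)\ne\emptyset$. Then $L(Y)$ embeds in $K$ over $L$.
\item Let $A$ be a finite set of families over $F$. If $\pi_K$ lies in $I_A(K)$ modulo anisotropic classes, then a single member of $A$ covers $M$ over $F$.
\end{enumerate}
\end{proposition}

\begin{proof}
First observe that if a finite set $A$ covers $M$ over $F$, then one of its members does. Indeed, $\pi=\sum\pi\circ\alpha_*(\beta_\alpha)\circ\pi$, and we may take all the terms of degree $0$. One of them is invertible in the local ring $\End M$. Now compose with its inverse and use \eqref{eq:right}.

Let $\cP$ be the class of fields $K\supset F$ such that every finite set of families over $F$ which covers $M$ over $K$ already covers it over $F$. By continuity and transfer, Lemma \ref{l:closed} applies. Let $K$ be the field it provides.

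(1) By Lemma \ref{l:closed}(1), it suffices to show that $K(Y)\in\cP$. Suppose that $A$ covers $M$ over $K(Y)$. The equality $\pi=\sum\pi\circ\alpha_*(\beta_\alpha)$ spreads out over a dense open subset of $Y_K$. This subset has a rational point, since $K$ is large. Pulling back to this point, we see that $A$ covers $M$ over $K$, and hence over $F$.

(2) Write $\pi_K=s+r$, where $s\in I_A(K)$ and $r$ is the push-forward of $\gamma\in\Ch(Z\times X\times X)$ for a complete anisotropic $K$-variety $Z$. Since $\pi\circ r=r$, we may assume that $\pi\circ\gamma=\gamma$, with $\pi$ acting on the last factor. For each $z\in Z$ we have $K(z)\notin\cP$. So there is a finite set $A_z$ of families over $F$ which covers $M$ over $K(z)$ but not over $F$.

We claim that $\gamma$ is a finite sum of classes $\pi\circ\alpha_*(\beta)$, with $\alpha\in\bigcup_zA_z$ and $\beta\in\Ch(Z\times X\times Y_\alpha)$. Let $z$ be a generic point of $Z$. The restriction of $\gamma$ over $z$ lies in $\pi\circ\Ch((X\times X)_{K(z)})=I_{A_z}(K(z))$. Lift the classes $\beta_\alpha$ expressing it to $Z\times X\times Y_\alpha$, and subtract the resulting sum from $\gamma$. The difference comes from a class $\gamma'$ over a proper closed subset of $Z$, and we may replace $\gamma'$ by $\pi\circ\gamma'$. Noetherian induction proves the claim.

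Pushing forward, we find that $A\cup A_{z_1}\cup\dots\cup A_{z_m}$ covers $M$ over $K$, for some points $z_1,\dots,z_m$. As $K\in\cP$, this set covers $M$ over $F$, and so does one of its members. That member lies in no $A_{z_j}$, so it lies in $A$.
\end{proof}

\begin{corollary}\label{c:vertex}
Let $M$ be indecomposable and locally Tate, and let $K$ be a vertex field of $M$. Let $a_j\in\Ch_{i_j}(M_K)$, $1\le j\le t$, be a basis modulo numerically trivial classes. Then $t>0$, and therefore $X(K)\neq\emptyset$. Moreover:
\begin{enumerate}
\item $M$ is weakly upper;
\item if the $a_j$ are defined over a subfield $F(Y)\subset K$, where $Y$ is a connected smooth projective $F$-variety, then $M$ is a shift of an upper motive of $Y$.
\end{enumerate}
\end{corollary}

\begin{proof}
A vertex field exists by Theorem \ref{t:nil}. By Lemma \ref{l:basis}, $\pi_K\equiv\sum a_j\circ b_j=\sum b_j\times a_j$. The case $t=0$ is excluded by Proposition \ref{p:vertex}(2), applied with $A=\emptyset$.

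In (2), lift each $a_j$ to a class $\alpha_j\in\Ch(Y\times X)$. In (1), write the $a_j$ as linear combinations of subvarieties of $X_k$, with $k\subset K$ finitely generated over $F$. Choose an integral projective model $Y$ of $k$ on which the corresponding rational maps to the Hilbert scheme of $X$ are morphisms. This gives flat families $\alpha_j$ with base $Y$.

In both cases the inclusion $F(Y)\subset K$ defines a point $y\in Y(K)$, and
$$\pi\circ(\alpha_j)_*(b_j\times[y])=b_j\times a_j.$$
By Proposition \ref{p:vertex}(2), some $\alpha_j$ covers $M$ over $F$. Since $b_j\circ a_j=1$, the motive $\F(i_j)$ is a summand of $M_K$. It is then a summand of $\bar M$ too, because $\bar M$ is a sum of Tate motives.
\end{proof}

\section{Fixed points of split tori}\label{s:fixed}

Let $G$ and $E$ be as in Theorem \ref{t:group}, and let $G$ act on $X$. Let $K\supset F$ be $p$-special, and let $S\subset G_K$ be a maximal split torus. The fixed locus $X_K^S$ is smooth, and it equals the fixed locus of a general cocharacter of $S$. The motivic Bia\l ynicki-Birula decomposition \cite[\S3]{Brosnan} gives
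\begin{equation}\label{eq:BB}
M(X_K)\simeq\bigoplus_Z M(Z)(i_Z),
\end{equation}
where $Z$ runs over the connected components of $X_K^S$. The components without rational points are anisotropic.

\begin{lemma}\label{l:connected}
Assume that $M(\bar X)$ is a sum of Tate motives and that $\Gamma_E$ acts trivially on $\Ch(\bar X)$. Let $K\subset K'$ be a $(G,E)$-neutral pair. Then any component $Z$ of $X_K^S$ with $Z(K')\ne\emptyset$ is geometrically connected.
\end{lemma}

\begin{proof}
By \eqref{eq:BB}, the group $\Gamma_{EK}$ acts trivially on $\Ch^0(\bar Z)$. So the Galois extension $EK/K$ splits the field of constants of $Z$. That field also embeds in $K'$, which is linearly disjoint from $EK$ over $K$. Hence it equals $K$.
\end{proof}

\begin{proposition}\label{p:finite}
Assume that $\Gamma_E$ acts trivially on $\Ch(\bar X)$, and that $X_K^S$ has finitely many rational points for every $p$-special $K$. Then $M(X)$ satisfies conditions (a)--(c) of Theorem \ref{t:group}. This applies to every projective $G_L$-homogeneous variety, $F\subset L\subset E$, viewed over $F$.
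\end{proposition}

\begin{proof}
Since $K$ is large, a component of $X_K^S$ with a rational point is $\Spec K$. So \eqref{eq:BB} gives (a), and it shows that $t(M(X_K))$ is the number of rational points of $X_K^S$. For a neutral pair $K\subset K'$, the torus $S_{K'}$ is still maximal split. Hence every $K'$-point of $X_K^S$ is isolated. By Lemma \ref{l:connected}, it is a $K$-point. This proves (c).

For a homogeneous variety as in the statement, $\Gamma_E$ fixes the geometric components and their Schubert classes. The rational points of $X_K^S$ in a given component of $X_K$ are parabolic $K$-subgroups containing $S$. There are finitely many of these \cite{BT}.
\end{proof}

For fixed components of positive dimension we need the following comparison.

\begin{lemma}\label{l:open}
Let $Z$ and $P$ be connected smooth projective varieties with a common dense open subset $U$, whose complements in $Z$ and in $P$ are anisotropic. Then $M(Z)$ and $M(P)$ are isomorphic modulo anisotropic morphisms. In particular $t(M(Z))=t(M(P))$, and if one of the two motives is Tate modulo anisotropic cycles, so is the other.
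\end{lemma}

\begin{proof}
Let $u\in\Ch(Z\times P)$ be the class of the closure of the diagonal of $U$, and let $v$ be its transpose. The restriction of $u$ to $U\times P$ is the graph of $U\to P$. So the restriction of $v\circ u$ to $U\times Z$ is that of $v$, namely the graph of $U\to Z$. Therefore $v\circ u-\mathrm{id}$ is supported on $(Z\setminus U)\times Z$ and is anisotropic. The same argument applies to $u\circ v$.
\end{proof}

\section{Spherical varieties of anisotropic groups}\label{s:sph}

In this section $p$ is odd and $K$ is a $p$-special field of characteristic $0$. We use three known results.
\begin{enumerate}
\item[(S1)] A Borel subgroup has finitely many geometric orbits in a spherical variety \cite{Brion}. In particular, all orbits of the group are spherical.
\item[(S2)] Absolutely simple groups of type $\mathsf B$, $\mathsf C$, non-trialitarian $\mathsf D$, or $\mathsf G_2$ split over an extension of $2$-power degree. Those of type $\mathsf F_4$ or $\mathsf E_n$ split over an extension whose degree has no prime factor other than $2,3,5$ \cite{Tits92}.
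\item[(S3)] Over $\bar K$, the proper connected reductive spherical subgroups of the following simple groups are, up to isogeny, as follows \cite{Kraemer}:
$$\begin{array}{ll}
\operatorname{SL}_n\ (n\text{ odd}):&\operatorname{SO}_n,\quad \operatorname{Sp}_{n-1},\quad \operatorname{Sp}_{n-1}\times\mathbb G_m,\\
&\operatorname{SL}_a\times\operatorname{SL}_{n-a},\quad \operatorname{SL}_a\times\operatorname{SL}_{n-a}\times\mathbb G_m;\\
\mathsf F_4:&\mathsf B_4,\quad \mathsf C_3\mathsf A_1;\\
\mathsf E_6:&\mathsf F_4,\quad \mathsf C_4,\quad \mathsf A_5\mathsf A_1,\quad \mathsf D_5,\quad \mathsf D_5\times\mathbb G_m;\\
\mathsf E_7:&\mathsf A_7,\quad \mathsf D_6\mathsf A_1,\quad \mathsf E_6\times\mathbb G_m;\\
\mathsf E_8:&\mathsf D_8,\quad \mathsf E_7\mathsf A_1.
\end{array}$$
\end{enumerate}

Let $H$ be an anisotropic adjoint semisimple $K$-group of inner type, with at most one simple factor not of type $\mathsf A$. By (S2), such a factor has type $\mathsf F_4$ or $\mathsf E_n$. The other factors are groups $\PGL_1(D)$, with $D$ a division algebra of odd degree at least $3$.

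\begin{lemma}\label{l:stab}
Let $R$ be the stabilizer of a rational point of a spherical $H$-variety. Over $\bar K$, the pair $(H,R)$ is a product of pairs of the following kinds:
$$(H_1,H_1),\qquad\big(\PGL(V)\times\PGL(V),\ \text{the diagonal}\big),\qquad(\mathsf E_6,\mathsf F_4).$$
In particular, $R$ is connected, semisimple and equal to its normalizer, and $\Lie(H)^R=0$.
\end{lemma}

\begin{proof}
The identity component $R^0$ is spherical by (S1). It is anisotropic, and it is reductive because $H$ has no nontrivial unipotent $K$-subgroup. Its image in each simple factor of $H$ has the same properties.

Apart from $\mathsf F_4\subset\mathsf E_6$, each subgroup in (S3) has a one-dimensional center or a simple factor of type $\mathsf A_{2m-1}$, $\mathsf B$, $\mathsf C$ or $\mathsf D_m$ with $m>4$. Every $K$-form of such a group is isotropic. Indeed, the finite extensions of $K$ are $p$-special. Over such a field, one-dimensional tori split, groups of type $\mathsf A$ are inner, and algebras of even degree are not division algebras; the remaining types are covered by (S2). Hence $R^0$ maps onto each simple factor, except that its image in a factor $\mathsf E_6$ may be $\mathsf F_4$.

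So $R^0$ is a subdirect product of adjoint simple groups. By Goursat's lemma, it is geometrically a product of diagonals. Only factors of type $\mathsf A$ can be linked by a diagonal. A spherical subgroup has dimension at least that of the variety of Borel subgroups. For a diagonal in $(\PGL_n)^m$ this says $n^2-1\ge mn(n-1)/2$, and $n\ge3$ forces $m\le2$. Thus $(H,R^0)$ has the stated form. In each of the three pairs the subgroup is its own normalizer and has trivial centralizer, since $H$ is adjoint. Therefore $R=R^0$ and $\Lie(H)^R=0$.
\end{proof}

\begin{lemma}\label{l:orbit}
Every rational point of a smooth spherical $H$-variety lies in the open orbit.
\end{lemma}

\begin{proof}
Suppose that the orbit $O$ of a rational point is not open. Remove the boundary of $O$ and blow up $O$. We get a smooth spherical $H$-variety $Z'$, with a smooth $H$-stable divisor containing a rational point $z$. By Lemma \ref{l:stab}, the stabilizer $R$ of $z$ is connected and semisimple. So it acts trivially on the normal line of the divisor at $z$. By complete reducibility, $(T_zZ')^R\ne0$. The fixed locus of $R$ is smooth, so it has positive dimension.

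On the other hand, the tangent space of a geometric $H$-orbit at an $R$-fixed point is a quotient of $\Lie(H)$. It therefore has no nonzero $R$-invariants. So $R$ has finitely many fixed points in each orbit, and by (S1) finitely many in $\bar Z'$. This is a contradiction.
\end{proof}

\begin{proposition}\label{p:core}
Let $K'\supset K$ be a $p$-special field, possibly equal to $K$, such that $H_{K'}$ is anisotropic. Assume that every Tits algebra of the simply connected cover of $H$ which splits over $K'$ is already split. Let $Z$ be a smooth projective spherical $H$-variety with $Z(K')\ne\emptyset$. Then $M(Z)$ is Tate modulo anisotropic cycles, and $t(M(Z))=t(M(Z_{K'}))$.
\end{proposition}

\begin{proof}
The homogeneous spaces of the three pairs in Lemma \ref{l:stab} are a point, the open orbit in $\PP(\End V)$, and the open orbit in $\PP(J)$, where $J$ is the split Albert algebra. Apply that lemma over $K'$. It shows that the open orbit $Z^\circ$ is geometrically isomorphic to the open orbit in a product of projective spaces of irreducible representations of the simply connected cover of $H$.

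Since $H$ is of inner type, this product descends to an $H$-variety $P$ over $K$, which is a product of Severi--Brauer varieties of Tits algebras. The equivariant isomorphism $\bar Z^\circ\simeq\bar P^\circ$ is unique, because the stabilizers are their own normalizers. Hence it is defined over $K$.

By Lemma \ref{l:orbit}, $Z^\circ$ has a $K'$-point. So these Tits algebras split over $K'$, and therefore over $K$. Thus $P$ is a product of projective spaces. By Lemma \ref{l:orbit} again, $Z\setminus Z^\circ$ and $P\setminus P^\circ$ have no $K'$-points. We conclude by Lemma \ref{l:open}, applied over $K$ and over $K'$.
\end{proof}

\section{Proofs of Theorems \ref{t:general}, \ref{t:group} and \ref{t:spherical}}\label{s:proofs}

\begin{proof}[Proof of Theorem \ref{t:general}]
The implication (3)$\Rightarrow$(2) was noted after Definition \ref{d:weak}. Condition (1) is stable under field extensions and passage to summands. So (1)$\Rightarrow$(2) follows from Theorem \ref{t:nil} and Corollary \ref{c:vertex}(1).

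\smallskip
(2)$\Rightarrow$(1). Let $N=(X_K,\pi)$ be a weakly upper summand over a $p$-special field $K$. Write $\pi=\pi\circ\alpha_*(\beta)$, where $\alpha$ is a family of $i$-cycles with connected base $Y$, the class $\beta$ has dimension $\dim X-i$, and $\F(i)$ is a summand of $\bar N$. If $Y(K)=\emptyset$, then $\pi$ is anisotropic. Otherwise we show that $N\simeq\F(i)$.

Choose $y\in Y(K)$ and put $a=\pi_*\alpha_*[y]$. Let $b\in\Ch^i(X_K)$ be the push-forward of $\beta$, and write $\langle\ ,\ \rangle$ for the intersection pairing. The variety $\bar Y$ is connected, so the classes $\alpha_*[y']$ of its closed points $y'$ are all algebraically equivalent. For $c\in\Ch_i(\bar N)$, the zero-cycle $\beta_*c$ has degree $\langle b,c\rangle$. Hence $c=\pi_*\alpha_*\beta_*c$ is numerically equivalent to $\langle b,c\rangle a$.

Some such $c$ is not numerically trivial, and for it $\langle b,c\rangle\ne0$. Pairing with $b$ gives $\langle b,c\rangle=\langle b,c\rangle\langle b,a\rangle$, so $\langle b,a\rangle=1$. Thus $\F(i)$ is a summand of the indecomposable motive $N$.

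\smallskip
(1)$\Rightarrow$(3) when $\operatorname{char}F\ne p$. We may assume that $F'=F$ and that $M$ is indecomposable. Take $K$ and the $a_j$ as in Corollary \ref{c:vertex}. It suffices to find a connected smooth projective $Y$ with $F(Y)\subset K$ such that the $a_j$ are defined over $F(Y)$.

Suppose first that $F$ is perfect. The $a_j$ are defined over some $k\subset K$ finitely generated over $F$. By Gabber's theorem \cite[Theorem 2.1]{IT}, some finite extension of $k$ of degree prime to $p$ is the function field of a smooth projective $F$-variety. This extension embeds in $K$ over $k$, as required.

Now let $F$ be imperfect. The field $K$ is perfect, so it contains the perfect closure of $F$. Apply the preceding argument over the perfect closure and descend. For some power $q$ of the characteristic, we obtain a connected smooth projective variety over $F^{1/q}$, with function field $k'\subset K$, such that the $a_j$ are defined over $k'$. The $q$-th power map shows that $(k')^q$ is the function field of a smooth projective $F$-variety $Y$. The extension $k'/(k')^q$ is purely inseparable and $q$ is invertible in $\F$, so it induces isomorphisms on $\Ch$. Hence the $a_j$ are defined over $F(Y)$.
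\end{proof}

\begin{proof}[Proof of Theorem \ref{t:group}]
Conditions (a)--(c) are stable under sums, shifts and summands. So they are necessary by Proposition \ref{p:finite}, and for the converse we may assume that $M$ is indecomposable.

Let $K$ be a vertex field of $M$. Embed $E$ in $\bar K$ and put $L=E\cap K$. Then $\Gal(E/L)=\Gal(EK/K)$ is a $p$-group. For every field $k$ between $L$ and $K$, this group also equals $\Gal(Ek/k)$.

Let $\tau$ be the set of circled vertices of the Tits index of $G_K$. It is stable under $\Gal(E/L)$. So there is a projective $G_L$-homogeneous variety $Y$ such that $Y_K$ is the variety containing the minimal parabolic $K$-subgroups. By Proposition \ref{p:vertex}(1), we may regard $k=L(Y)$ as a subfield of $K$. Over every field between $k$ and $K$, the set of circled vertices of $G$ is $\tau$. The split rank of $G$ over such a field is the number of $\Gal(E/L)$-orbits in $\tau$.

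Let $k'\subset K$ be maximal among the algebraic extensions of $k$ whose finite subextensions all have degree prime to $p$. Every finite extension of $k'$ of degree prime to $p$ embeds in $K$, so $k'$ is $p$-special. The pair $k'\subset K$ is neutral. By (c), there are homogeneous classes $a_j\in\Ch(M_{k'})$ which form a basis of $\Ch(M_K)$ modulo numerically trivial classes. They are defined over a finite extension $k_1\subset k'$ of $k$.

By (b), the groups $\Gamma_k$ and $\Gamma_{k_1}$ act on $\Ch(M_{\bar k})=\Ch(\bar M)$ through $\Gal(E/L)$, and both map onto it. So the classes $\bar a_j$ are $\Gamma_k$-invariant. It follows that
$$[k_1:k]^{-1}N_{k_1/k}(a_j)\in\Ch(M_k)$$
has the same image over $\bar k$ as $a_j$. These new classes again form a basis over $K$ modulo numerically trivial classes. By Corollary \ref{c:vertex}(2), $M$ is a shift of an upper motive of the $F$-variety $Y$.

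Finally, $X(K)\ne\emptyset$ by the same corollary. If $X$ is geometrically connected, then $F(X)$ embeds in $K$ by Proposition \ref{p:vertex}(1). So $\tau$ contains the Tits index of $G$ over $F(X)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:spherical}]
We verify conditions (a) and (c) of Theorem \ref{t:group} for $(G^+,E)$. Condition (b) holds by the choice of $E$.

Let $K\supset F$ be $p$-special. Then $E_0$ embeds in $K$, so $G_K$ is of inner type. Let $S\subset G_K$ be a maximal split torus. Since $G_K$ is adjoint and inner, the center of the centralizer $C_G(S)$ is a split torus, and hence equals $S$. So $H=C_G(S)/S$ is an anisotropic adjoint semisimple group of inner type. By (S2) and the hypothesis on $G$, it has at most one simple factor not of type $\mathsf A$. Thus \S\ref{s:sph} applies to $H$.

The geometric components of $X_K^S$ are spherical $H$-varieties. To see this, choose a Borel subgroup $B\supset S$ over $\bar K$, and let $O$ be one of its finitely many orbits in $X_{\bar K}$. The tangent space of $O^S$ at any point is the image of $\Lie(B)^S=\Lie(C_B(S))$. So the orbits of $C_B(S)$ in $O^S$ are open, and they are finite in number. Finally, $C_B(S)$ is a Borel subgroup of $C_G(S)$.

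By Proposition \ref{p:core} with $K'=K$, each component of $X_K^S$ with a rational point has a motive which is Tate modulo anisotropic cycles. Together with \eqref{eq:BB}, this proves (a).

Now let $K\subset K'$ be $(G^+,E)$-neutral. Each factor of $G^+_K$ keeps its split rank over $K'$. So $H_{K'}$ is anisotropic, and the Tits algebras of the simply connected cover of $G_K$ keep their indexes. Every Tits algebra of the simply connected cover of the anisotropic kernel $H$ is Brauer equivalent to one of these \cite[\S5.5]{Tits71}. Thus the hypotheses of Proposition \ref{p:core} on $K'$ hold.

Let $Z$ be a component of $X_K^S$. If $Z(K')=\emptyset$, then $t(M(Z))=t(M(Z_{K'}))=0$. Otherwise $Z$ is geometrically connected by Lemma \ref{l:connected}, and the two numbers agree by Proposition \ref{p:core}. Summing over \eqref{eq:BB} gives (c).
\end{proof}

\begin{example}\label{e:torus}
Let $\operatorname{char}F=0$, and let $E/F$ be Galois with group $\langle\sigma,\rho\rangle\simeq(\Z/p)^2$. Let $T$ be its norm one torus, and let $V$ be a smooth projective equivariant compactification of $T$. A Borel subgroup $B$ of the adjoint group $G=(R_{E/F}\PGL_2)^2$ maps onto $(R_{E/F}\mathbb G_m)^2$, and then onto $T$ by $(x,y)\mapsto\sigma(x)\rho(y)/xy$. The variety $X=G\times^BV$ is smooth, projective and spherical, and it has a rational point. It is stably birational to $V$. So \cite[Proposition 7]{CTS} gives
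$$\Br(X)/\Br(F)\simeq H^1(F,\operatorname{Pic}\bar V)\simeq H^3((\Z/p)^2,\Z)\simeq\Z/p.$$

Suppose that $M(X)$ were locally Tate. By Theorems \ref{t:general} and \ref{t:nil}, it would be the sum of $\F$ and of upper motives with positive shifts. Then $\Ch_0(X_{F(X)})=\F$. The group of integral zero-cycle classes of degree $0$ on $X_{F(X)}$ has finite exponent, because $X_E$ is rational. So this exponent would be prime to $p$. Evaluating Brauer classes on the difference of the generic point and a rational point, we would find that $\Br(X)/\Br(F)$ has no $p$-torsion. Hence $M(X)$ is not locally Tate, and it is not a sum of shifts of upper motives of any semisimple group.
\end{example}

\begin{example}\label{e:SB}
Let $F$ be $p$-special, and let $A$ and $A'$ be division algebras of degree $p$ whose Brauer classes are linearly independent. The Severi--Brauer variety $X$ of $A\otimes A'^{\,\mathrm{op}}$ is spherical under $G=\PGL_1(A)\times\PGL_1(A')$. It is anisotropic over $F$ and becomes a projective space over a $p$-special closure $K'$ of $F(X)$. Neither $A$ nor $A'$ splits over $K'$, so $G$ remains anisotropic. Thus condition (c) fails for $G$, and $M(X)$ is not a sum of shifts of upper motives of $(G,E)$ for any $E$.
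\end{example}

\end{document}
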